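\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem*{main}{Main Theorem}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LD}[1]{\mathrm{LD}^{\mathrm{#1}}_\kappa}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\of}{\subseteq}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\cof}{cof}

\title{Prescribing the strong diamond principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At any weakly compact, indescribable or strongly unfoldable cardinal $\kappa$,
one can force $\Diamond_\kappa(S)$ to hold for every stationary $S$ while the
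weakly compact Laver diamond fails. More generally, the diamond principles for
the $\Pi^1_n$-indescribable ideals can be made to hold and fail according to any
pattern given in advance, with no loss of indescribability or strong
unfoldability. The Ramsey Laver diamond can also fail, at any strongly Ramsey
cardinal. These results answer the closing question of Hamkins's article on
strong diamond principles, as well as two of its other questions.
\end{abstract}

A $\Diamond_\kappa$ sequence predicts each subset of $\kappa$ stationarily often.
A Laver function does more, for it makes its prediction at the critical point of
a large cardinal embedding. Hamkins \cite{Ham02} formulated the resulting
\emph{Laver diamond principles} across the large cardinal hierarchy, and showed
that they can be forced to hold and that they can fail. At weakly compact and
indescribable cardinals, he deduced the failure from the theorem of Woodin and
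Hauser \cite{Hau92a} that $\Diamond_\kappa(\Reg)$ can fail there. D\v zamonja and
Hamkins \cite{DH06} carried this up to the strongly unfoldable cardinals. In all
these models, the Laver diamond fails because a classical diamond does. The last
question of \cite{Ham02} asks whether this is unavoidable: is the weakly compact
Laver diamond $\LD{wc}$ equivalent to $\Diamond_\kappa(\Reg)$? The remarks after
it raise the same problem for indescribable, unfoldable, strongly unfoldable and
Ramsey cardinals.

I give a negative answer in each of these cases, assuming only the consistency of
the cardinal concerned. Apart from the Ramsey case, the answer is an instance of
a theorem that determines exactly where each level of diamond holds. Let
$\Diamond^n(S)$ assert that some sequence predicts every set on a
$\Pi^1_n$-indescribable subset of $S$. Thus $\Diamond^0(S)$ is
$\Diamond_\kappa(S)$, and $\Diamond^1(\kappa)$ is $\LD{wc}$. A \emph{pattern} is a
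function $c:\kappa\to\{0,1,2,\ldots,\omega,\infty\}$ such that $c(\alpha)=\infty$
unless $\alpha$ is inaccessible.

\begin{main}
Suppose that $\kappa$ is Mahlo and $c$ is a pattern. There is a forcing
extension, preserving whatever weak compactness, $\Pi^m_n$-indescribability or
strong unfoldability $\kappa$ has, in which for all $n<\omega$ and $S\of\kappa$,
\[
\Diamond^n(S)\iff\{\alpha\in S\mid c(\alpha)>n\}\text{ is $\Pi^1_n$-indescribable.}
\]
\end{main}

The value $0$ on all inaccessibles gives back the failure of
$\Diamond_\kappa(\Reg)$. The value $1$ refutes $\LD{wc}$ while giving classical
diamond on \emph{every} stationary set, and in this case subtlety is preserved as
well. Larger values show that the hierarchy of principles is strict, even at a
strongly unfoldable cardinal. The full statement is Theorem~\ref{full}. The
Ramsey case, Theorem~\ref{ramsey}, needs a further idea. There I follow the
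embedding definition of \cite{Ham02}, which describes the cardinals now called
strongly Ramsey \cite{Git11}. I have not settled the analogous problem for Ramsey
cardinals in the usual sense.

Diamonds relative to these ideals were also studied by Shelah and
V\"a\"an\"anen \cite{SV05} and by Hellsten \cite{Hel03}. The closest earlier result
that I know is Hellsten's theorem \cite{Hel10} that, starting from a measurable
cardinal, the weakly compact ideal can be made $\kappa^+$-saturated. A saturated
ideal carries no diamond, so this refutes $\LD{wc}$ without attacking
$\Diamond_\kappa(\Reg)$, although from a hypothesis far above weak compactness. In
the other direction, L\"ucke \cite{Luc22} proved that a strongly unfoldable
cardinal always has an ordinal anticipating Laver function, and has a full one
under a definability hypothesis.

Several ingredients below are borrowed. Killing each candidate sequence
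$\kappa^+$ many times, so that one can later choose a copy that dodges the
prediction, is the device of \cite{Hau92a,DH06}. Building $\Pi^1_n$ properties by
alternately adding and spoiling witnesses, with a back-and-forth argument to
compare the outcomes, is modelled on Hauser \cite{Hau92b}. I also use iterations
with restricted memory in the manner of Shelah \cite{She00} and lottery sums
\cite{Ham00}. The passage from reflection to embeddings by an inverse collapse is
as in \cite{Luc22}.

Throughout, $\kappa$ is inaccessible, and $q\leq p$ means that $q$ is the stronger
condition. A forcing is \emph{$\mu$-strategically closed} if player II, who moves
at even stages including limits, can keep a descending sequence going through
stage $\mu$. For standard facts about iterations and lifting I refer to
\cite{Cum10}.

\section{The Laver diamond principles and reflection}

A \emph{$\kappa$-model} is a transitive model $M$ of $\mathrm{ZFC}^-$ of size
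$\kappa$, with $\kappa\in M$ and $M^{<\kappa}\of M$. Embeddings $j:M\to N$ are
elementary, with $N$ transitive and critical point $\kappa$. A partial function
$\ell$ from $\kappa$ to $V_\kappa$ \emph{anticipates} $x$ via $j$ if
$j(\ell)(\kappa)=x$. The principle $\LD{wc}$ asserts that for some $\ell$, every
$x\in H(\kappa^+)$ is anticipated via an embedding of any given $\kappa$-model
containing $\ell$ and $x$. The principle $\LD{unf}$ asks in addition that
$j(\kappa)$ exceed any given $\theta$, and $\ell$ is \emph{ordinal anticipating} if
the ordinals below $\theta$ can be anticipated in the same way. The principle
$\LD{sunf}$ asks that $V_\theta\of N$ and allows all targets in $V_\theta$. The
$\Pi^m_n$-indescribable Laver diamond uses the embeddings of Hauser's
characterization \cite{Hau91} of these cardinals.

It is convenient to work with reflection instead. By a \emph{class} $\Gamma$ I mean
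$\Pi^1_0$, or $\Pi^m_n$ with $m,n\geq1$, or the L\'evy class $\Sigma_2$. In the
first two cases, a \emph{$\Gamma$-assertion} about $B\of V_\kappa$ has the form
$\langle V_\kappa,\in,B\rangle\models\varphi$ with $\varphi\in\Gamma$, and it
\emph{reflects} to $\alpha<\kappa$ if
$\langle V_\alpha,\in,B\cap V_\alpha\rangle\models\varphi$. A $\Sigma_2$-assertion
is a $\Sigma_2$ formula $\varphi(\kappa,B)$, and it reflects to $\alpha$ if
$V_\kappa\models\varphi(\alpha,B\cap V_\alpha)$. A set $S\of\kappa$ is
\emph{$\Gamma$-positive} if every true $\Gamma$-assertion reflects to a member of
$S$. The other sets are closed under finite unions and include the nonstationary
sets.

So $\Pi^1_0$-positive means stationary, and $\Pi^m_n$-positive means
$\Pi^m_n$-indescribable. To say that $\kappa$ is $\Sigma_2$-positive is to say that
it is shrewd, and L\"ucke \cite[Theorem 1.3]{Luc22} proved that the shrewd
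cardinals are exactly the strongly unfoldable ones.

Let $\Diamond^\Gamma(S)$ assert that there is $\ell:\kappa\to V_\kappa$ such that
$\{\alpha\in S\mid\ell(\alpha)=B\cap V_\alpha\}$ is $\Gamma$-positive for every
$B\of V_\kappa$. I write $\Diamond^n$ when $\Gamma=\Pi^1_n$. A set $X$ is
$\Pi^1_1$-positive exactly when every $\kappa$-model containing it has an embedding
with $\kappa\in j(X)$, and likewise for $\Pi^1_n$ with Hauser's embeddings. Apply
this to the set on which $\ell$ predicts $B$, and code members of $H(\kappa^+)$ by
subsets of $V_\kappa$. It follows that $\Diamond^1(S)$ holds if and only if there is
a $\LD{wc}$ function with domain contained in $S$, and that $\Diamond^n(\kappa)$
is the $\Pi^1_n$-indescribable Laver diamond. For $m\geq2$, Hamkins's principle
has additional targets, and it implies $\Diamond^{\Pi^m_n}(\kappa)$. Finally,
$\LD{unf}$ implies $\LD{wc}$, and $\LD{sunf}$ implies $\Diamond^n(\kappa)$ for
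every $n$.

A \emph{Ramsey structure} is a pair $\langle M,F\rangle$ in which $M$ is a
$\kappa$-model and $F$ is a weakly amenable $M$-normal ultrafilter on $\kappa$.
Such an $F$ is countably complete, hence iterable. Its ultrapower $j:M\to N$
satisfies $N^{<\kappa}\of N$ and $P(\kappa)^N=P(\kappa)^M$. The cardinal $\kappa$ is
\emph{strongly Ramsey} if every subset of $\kappa$ lies in a Ramsey structure, and
\emph{super Ramsey} if one can also require $M\prec H(\kappa^+)$; see \cite{Git11}.
The principle $\LD{Ramsey}$ asserts that for some $\ell$, whenever
$A\in H(\kappa^+)$ and $B\of\kappa$, there is a Ramsey structure containing
$\ell$, $A$ and $B$ whose ultrapower has $j(\ell)(\kappa)=A$.

\section{Automatic instances of the principles}

In \cite{Ham02}, both $\LD{wc}$ and $\LD{Ramsey}$ are derived from measurability.
The usual recursion on counterexamples, as in Jensen and Kunen \cite{JK69}, needs
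much less. I claim no novelty for this, and record it because it limits how far
the failures can be pushed.

\begin{theorem}\label{auto}
If $\kappa$ is weakly ineffable, then $\LD{wc}$ holds. If $\kappa$ is super Ramsey,
then $\LD{Ramsey}$ holds.
\end{theorem}

\begin{proof}
At $\alpha$, look for $A_\alpha,B_\alpha\of V_\alpha$ and a true $\Pi^1_1$-assertion
$\varphi_\alpha$ about $B_\alpha$ that reflects to no $\beta<\alpha$ with
$\ell(\beta)=A_\alpha\cap V_\beta$. If they exist, put $\ell(\alpha)=A_\alpha$ and
$\alpha\in T$. No two of the triples
$\langle A_\alpha,B_\alpha,\varphi_\alpha\rangle$ cohere, so $T$ is not subtle. If
some $\langle A,B,\varphi\rangle$ is a counterexample at $\kappa$, then $T$ contains
every $\alpha$ to which $\varphi$ reflects, so $\kappa\setminus T$ is not
$\Pi^1_1$-positive. But by Baumgartner \cite{Bau75}, a weakly ineffable cardinal is
not the union of a non-subtle set and a $\Pi^1_1$-describable set.

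For the second claim, let $\langle\ell(\alpha),b(\alpha)\rangle$ be a pair witnessing
that $\ell\rest\alpha$ is not a Ramsey Laver function, if there is one. Suppose
there is such a pair at $\kappa$, and take a Ramsey structure with
$\ell,b\in M\prec H(\kappa^+)$. Being such a pair is expressible in $H(\kappa^+)$,
and $H(\kappa^+)^N=M$. So $\langle j(\ell)(\kappa),j(b)(\kappa)\rangle$ really is such
a pair, and yet $\langle M,F\rangle$ refutes it.
\end{proof}

\section{Forcing with templates}\label{templates}

Fix a pattern $c$. To defeat a function $\ell$, I shall add a set that $\ell$ never
predicts at a place $\alpha$ where the set has a certain $\Pi^1_{c(\alpha)}$
property. The first task is to design these properties.

A \emph{string} is a function $x$ from an ordinal $|x|\leq\kappa$ into $V_\kappa$.
The value $\emptyset$ is called \emph{blank}. A string is \emph{cofinal} if its
length is a limit ordinal and its nonblank values occur cofinally. An
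\emph{$\alpha$-string} is a function from $\alpha$ into $V_\alpha$. A value $v$
\emph{blocks} $x$ at level $0$ if $v=1$, and at level $m$, for $0<m<\omega$, if
$v=\langle m,x\rangle$.

Let $A$ and $B$ be $\alpha$-strings, where $\alpha\leq\kappa$ is inaccessible. Say that
$B$ \emph{$m$-escapes} $A$ if $B$ is cofinal and there is no $\delta<\alpha$ of
cofinality $\omega$ such that $B\rest\delta$ is cofinal and is blocked by
$A(\delta)$ at level $m$. For $k\leq\omega$, define recursively
\[
\Theta_k(A)\iff\text{there are no $m<k$ and $B$ such that $B$ $m$-escapes $A$ and
$\Theta_m(B)$.}
\]
These properties grow stronger with $k$. The property $\Theta_0$ is vacuous, and
$\Theta_1(A)$ says that
\[
E_A=\{\delta<\alpha\mid\cof(\delta)=\omega\text{ and }A(\delta)=1\}
\]
is stationary. For finite $k$, the property $\Theta_k$ is $\Pi^1_k$, and
$\Theta_\omega$ is $\Pi^2_1$. A string is \emph{critical} if for some $\alpha<\kappa$
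with $c(\alpha)\neq\infty$ it is a cofinal $\alpha$-string satisfying
$\Theta_{c(\alpha)}$.

A \emph{template} is a well-founded partial order $J$, with the following further
data. The set $J_t$ of predecessors of a coordinate $t$, called its
\emph{memory}, has size at most $\kappa$. Each coordinate is a root or a child.
\begin{itemize}
\item A \emph{root} $t$ has level $\lev(t)=\omega$ and carries a $\Q(J_t)$-name
$\ell_t$ for a partial function from $\kappa$ to $V_\kappa$, given as a set of
triples $\langle p,\alpha,x\rangle$.
\item A \emph{child} $t$ has a \emph{parent} $t^-$, with
$J_t=J_{t^-}\cup\{t^-\}$, and a level $\lev(t)<\lev(t^-)$.
\item Each coordinate has a \emph{strength} $s(t)\leq\lev(t)$, subject to the rule
\begin{equation}\tag{$*$}
\text{if $t$ is a child and $s(t)=\lev(t)$, then $s(t^-)\leq\lev(t)$.}
\end{equation}
\end{itemize}
The forcing $\Q(J)$ is defined by recursion along $J$. A condition $p$ assigns
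strings of length less than $\kappa$ to fewer than $\kappa$ coordinates. For each
$t\in\dom(p)$ we require that $p\rest J_t\in\Q(J_t)$, and the following, where a
string counts as an initial segment of itself.
\begin{itemize}
\item[(R)] If $t$ is a root, then $p\rest J_t$ forces that $\ell_t(|x|)\neq x$ for
every critical initial segment $x$ of $p(t)$.
\item[(C)] If $t$ is a child and $x$ is a cofinal initial segment of $p(t)$ whose
length $\delta$ has cofinality $\omega$, then $p(t^-)(\delta)$ is defined and does
not block $x$ at level $\lev(t)$.
\end{itemize}
The order is coordinatewise end-extension, and $A_t$ denotes the generic string
on $t$. Notice that the strengths play no part in $\Q(J)$. A subset of $J$ is
\emph{closed} if it includes the memories of its members, and \emph{small} if it
has size at most $\kappa$. A condition is \emph{flat} if its domain is closed under
parents and all its strings have the same length.

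\begin{lemma}\label{basic}
Let $J$ be a template.
\begin{enumerate}
\item If $K$ is closed, $p\in\Q(J)$, and $q\leq p\rest K$ in $\Q(K)$, then
$q\cup p\rest(J\setminus K)$ is a condition. So $\Q(K)$ is a complete subforcing.
The union of two conditions that agree on their common domain is a condition, and
$\Q(J)$ is $\kappa^+$-c.c.
\item A condition remains one if we add coordinates with empty strings, or
lengthen strings by blanks and finitely many other values. In particular, flat
conditions of large length are dense.
\item Let $p$ be the coordinatewise union of a descending sequence of limit length
less than $\kappa$, cofinally many of whose terms are flat, with strictly
increasing lengths. Suppose that $p(t)$ is not critical for any root $t$. Choose
values $v(t)$ for $t\in\dom(p)$, so that $v(t^-)$ does not block $p(t)$ at level
$\lev(t)$ for any child $t\in\dom(p)$. Then appending $v(t)$ to each $p(t)$ gives a
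condition.
\item $\Q(J)$ is $\mu$-strategically closed for every $\mu<\kappa$. If $c$ omits
the value $0$, then player II can survive all stages below $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The requirement on $t$ concerns only cofinal initial segments of its string, and
it persists when the part of the condition in $J_t$ is strengthened. Statements 1
and 2 follow by induction on $t$, with the $\Delta$-system lemma giving the chain
condition. In 3, the proper initial segments of $p(t)$ are handled by terms of the
sequence, and $p(t)$ itself by the hypotheses.

For 4, player II plays ever longer flat conditions, all of length above $\mu$. At a
limit stage up to $\mu$, the supremum of the lengths is singular, so she can apply
3 with blank values. If $c$ omits $0$, she can continue in this way at every
stage. For if the supremum $\delta$ is inaccessible, then each string of the union
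is blank on a tail of the club formed by the earlier suprema. So it fails
$\Theta_1$ and is not critical.
\end{proof}

Thus $\Q(J)$ adds no sequences of length less than $\kappa$, and it does not change
$V_\kappa$. Every subset of $V_\kappa$ in the extension has a $\Q(K)$-name for some
small closed $K$.

The \emph{kind} of a coordinate consists of its memory, its name $\ell_t$ or its
parent, its level and its strength. The \emph{universal template} $I$ is generated
recursively by adjoining a coordinate $\langle k,i\rangle$ for every possible kind
$k$ and every $i<\kappa^+$. Here the memory of a root may be any small closed set
of coordinates, and children obey $(*)$. So $I$ is a subset of $H(\kappa^+)$,
definable there from $\kappa$ and $c$.

An \emph{embedding} of templates is an isomorphism onto a closed subset. A
\emph{weak embedding} is the same, except that it need not preserve strengths.
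Both act on conditions and names.

\begin{lemma}\label{homog}
Suppose that each kind occurs at most $\kappa^+$ times in $J$, that $K\of J$ is
small and closed, and that $e:K\to I$ is an embedding. Then $e$ extends to an
embedding of $J$ into $I$ whose new values avoid any given small set. If $J=I$,
then $e$ also extends to an automorphism.
\end{lemma}

\begin{proof}
Proceed by recursion on rank. Once $e$ is defined on the memory belonging to a
kind, there is a corresponding kind in $I$, and distinct kinds correspond to
distinct kinds. At most $\kappa$ of its $\kappa^+$ coordinates are spoken for, so
the map extends injectively to the whole kind. When $J=I$, extend it bijectively.
The result is then onto, by induction on rank.
\end{proof}

To obtain a weak embedding, I shall first replace the strengths on $J$ by others
that obey $(*)$, and then apply this lemma.

\begin{lemma}\label{rigid}
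The following hold in the extension by $\Q(I)$. Each $A_u$ is a cofinal
$\kappa$-string. For $m>0$, the strings that $m$-escape $A_u$ are exactly the $A_t$
for the children $t$ of $u$ of level $m$. For $k\leq\lev(u)$, we have
$\Theta_k(A_u)$ if and only if $k\leq s(u)$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{basic}(2), and by (C) the string of a child
escapes that of its parent at the child's level. Suppose that $p$ forces that
$\dot B$ is a cofinal $\kappa$-string different from $A_t$ for every child $t$ of
$u$ of level $m$. If $m=0$, assume that $u$ has no such children. I shall extend $p$
to force that $\dot B$ does not $m$-escape $A_u$.

Choose flat conditions $p\geq p_0\geq p_1\geq\cdots$ of lengths $\delta_n$, with
$u\in\dom(p_0)$, as follows. The condition $p_{n+1}$ decides $\dot B\rest\beta_n$ for
some $\beta_n\in(\delta_n,\delta_{n+1})$. The string so decided has a nonblank value
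above $\delta_n$, and it differs from $p_{n+1}(t)\rest\beta_n$ for each child
$t\in\dom(p_n)$ of $u$ of level $m$. This is possible by distributivity. Let $x$ be
the union of the decided strings. Apply Lemma \ref{basic}(3), with $v(u)$ the value
that blocks $x$ at level $m$ and all other values blank. The resulting condition is
as desired.

Now use induction on $\lev(u)$. For $m<\lev(u)$, some $B$ with $\Theta_m(B)$
$m$-escapes $A_u$ exactly when $u$ has a child of level $m$ and strength $m$. By
$(*)$, this happens exactly when $s(u)\leq m$.
\end{proof}

The next lemma says that lowering strengths to $n$ cannot make a true $\Pi^1_n$
assertion false.

\begin{lemma}\label{transfer}
Let $e_0,e_1:J\to I$ be weak embeddings of a small template, and let $s_i(t)$ be
the strength of $e_i(t)$. Suppose that for all $t\in J$,
\[
\min(s_0(t),n)\leq s_1(t)\quad\text{and}\quad\min(s_1(t),n-1)\leq s_0(t).
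\]
Let $p\in\Q(J)$, and let $\tau$ be a $\Q(J)$-name for a subset of $V_\kappa$. If
$e_0(p)$ forces a $\Pi^1_n$-assertion about $e_0(\tau)$, then $e_1(p)$ forces the
same assertion about $e_1(\tau)$. When $n=1$, this holds also for $\Pi_1$ formulas
of set theory with ordinal parameters.
\end{lemma}

\begin{proof}
For $n=0$, the assertion is decided in the extension by $\Q(J)$. Let $n>0$, and
identify $J$ with its image under $e_1$, so that $s_1$ extends to the strength
function of $I$. Suppose that some $p'\leq p$ forces $\chi(\sigma,\tau)$, where
$\chi$ is $\Pi^1_{n-1}$ and $\sigma$ names a counterexample to the assertion. Choose
a small closed $J'\supseteq J$ supporting $p'$ and $\sigma$. Let $s'$ be $s_0$ on
$J$, and $\min(s_1,n-1)$ on $J'\setminus J$.

These strengths obey $(*)$. Indeed, suppose that $t\notin J$ is a child with
$s'(t)=\lev(t)$. Then $s_1(t)=\lev(t)<n$, and so $s_1(t^-)\leq\lev(t)<n$. It remains
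to see that $s'(t^-)\leq s_1(t^-)$. This holds by definition if $t^-\notin J$, and
by the first inequality of the hypothesis if $t^-\in J$.

Extend $e_0$ to an embedding $e$ of $\langle J',s'\rangle$ into $I$. The inclusion
map and $e$, in this order, satisfy the hypothesis for $n-1$. By induction, $e(p')$
forces $\chi(e(\sigma),e_0(\tau))$. Since $e(p')\leq e_0(p)$, this is a
contradiction.

For the last sentence, let $p'\leq p$ force the $\Sigma_1$ negation, and construct
$e$ in the same way with $J'=I$. Then $e(p')$ forces the negation in the submodel
generated by the range of $e$, and hence in the whole extension.
\end{proof}

I shall often identify the coordinates of a small template $J$ with ordinals below
$\kappa$. Then $\Q(J)\of V_\kappa$, and $J$ together with $\Q(J)$ is coded by a
subset of $V_\kappa$. Being such a code is first-order over
$\langle V_\kappa,\in,c\rangle$. A name $\tau$ for a subset of $V_\kappa$ is coded by
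recording which conditions decide $x\in\tau$, and in which way.

\begin{lemma}\label{complexity}
Let $\varphi$ be a $\Gamma$-assertion, and let $J$, $p$ and $\tau$ be as in Lemma
\ref{transfer}. Whether $e(p)$ forces $\varphi(e(\tau))$ does not depend on the
embedding $e:J\to I$. It is expressed, uniformly in $\kappa$, by a
$\Gamma$-assertion about $c$, $J$, $p$ and $\tau$.
\end{lemma}

\begin{proof}
Any two embeddings differ by an automorphism of $I$, by Lemma \ref{homog}. For
$\Pi^1_0$, the relation is first-order over $V_\kappa$. Suppose that $\varphi$ is
$\forall X\,\neg\chi$ with $\chi\in\Pi^1_{n-1}$. By Lemma \ref{homog}, the relation
says that there are no small template $J'$ having $J$ as a closed subset, condition
$p'\leq p$ in $\Q(J')$ and $\Q(J')$-name $\sigma$ for which the corresponding
relation holds of $p'$ and $\chi(\sigma,\tau)$. By induction, this is $\Pi^1_n$.

For $m\geq2$, the whole forcing $\Q(I)$ is $\kappa^+$-c.c.\ and definable over
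$H(\kappa^+)$, which is interpretable in $V_{\kappa+1}$. So the members of the new
$V_{\kappa+i}$, for $1\leq i\leq m$, have names coded in $V_{\kappa+i}$, and the
usual definition of forcing for $\Pi^m_n$ formulas is $\Pi^m_n$. Finally, the
forcing relation for a $\Sigma_2$ formula is $\Sigma_2$.
\end{proof}

\section{Preservation of the large cardinals}\label{preservation}

Suppose now that $\kappa$ is Mahlo, and let $D$ be the set of inaccessible
$\alpha<\kappa$ with $V_\alpha\prec V_\kappa$. Let $\P$ be the Easton support
iteration of length $\kappa$ that forces at each $\alpha\in D$ with the lottery sum
of trivial forcing and $\Q(I^\alpha)$. Here $I^\alpha$ is the universal template at
$\alpha$, defined in $V[G_\alpha]$ from $c\rest\alpha$. The stage is \emph{active}
if the second option is chosen. The model of the Main Theorem is $V[G][g]$, where
$G\of\P$ is generic and $g$ is generic over $V[G]$ for the forcing $\Q(I)$ of
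$V[G]$.

The standard facts apply. The forcing $\P\of V_\kappa$ is $\kappa$-c.c.\ and
preserves inaccessibles. The stages from $\alpha\in D$ onward add nothing to
$V_\alpha$. The tail after stage $\alpha$ is $\mu$-strategically closed for every
$\mu$ below the next member of $D$. All that is used about $c$ is that
$c\rest\alpha\in V[G_\alpha]$ for $\alpha\in D$. So $c$ may be given by a name, and
in particular by a rule that computes $c(\alpha)$ from $V[G]_{\alpha+\omega}$.

Suppose we are given $\P$-names for a small template $J$ with coordinates in
$\kappa$, and possibly for $p\in\Q(J)$ and a $\Q(J)$-name $\tau$. By the chain
condition, there is a club in $V$ whose members $\alpha\in D$ are \emph{good} in the
following sense. The restriction of the structure
$\langle V[G]_\kappa,\in,c,J,p,\tau\rangle$ to $V[G]_\alpha$ is an elementary
substructure, and is named by the restrictions of the given names, so that it lies
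in $V[G_\alpha]$. Then $\bar J=J\cap\alpha$ is a template at $\alpha$ in
$V[G_\alpha]$, with $\Q(\bar J)=\Q(J)\cap V_\alpha$. Of course, $\bar J$ need not be
closed in $J$.

\begin{lemma}\label{hiding}
If $\alpha$ is good, then in $V[G_\alpha]$ there is an embedding
$e:\bar J\to I^\alpha$ with the following property. Suppose that stage $\alpha$ is
active, with any generic $g_\alpha$ and generic strings $a_u$. Then there is a
condition $\langle r,q\rangle$ in the tail of $\P$ followed by $\Q(J)$ such that $r$
forces:
\begin{enumerate}
\item $q$ is flat and $q(t)\rest\alpha=a_{e(t)}$ for every $t\in\bar J$;
\item $q$ forces $\ell_t(\alpha)\neq a_{e(t)}$ for every root $t\in\bar J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in $V[G_\alpha]$. Enumerate $\bar J$ as $\langle t_\xi\mid\xi<\lambda\rangle$,
where $\lambda<\alpha^+$, so that each coordinate comes after its memory. Let
$K_\xi$ be the closure in $J$ of $\{t_\eta\mid\eta<\xi\}$. This closure contains no
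further member of $\bar J$.

Recursively choose the values $e(t_\xi)$, together with $\Q(I^\alpha)$-names for a
descending sequence of conditions $\langle r_\xi,q_\xi\rangle$. Each $q_\xi$ is to
be flat, to lie in $\Q(K_\xi)$, and to satisfy 1 and 2 for the $t_\eta$ with
$\eta<\xi$. After the first step, the lengths will exceed $\alpha$ and increase
strictly. The $r_\xi$ are interleaved with the moves of a winning strategy in the
tail. At a limit step, the strategy provides $r_\xi$. The supremum of the lengths
exceeds $\alpha$ and has cofinality at most $\alpha$, so Lemma \ref{basic}(3)
provides $q_\xi$.

Consider the step for $t=t_\xi$. If $t$ is a child, let $e(t)$ be any unused
coordinate of the required kind. If $t$ is a root, first extend
$\langle r_\xi,q_\xi\rangle$ so as to decide $\ell_t(\alpha)$, enlarging the domain
only within $J_t$. The tail adds no $\alpha$-strings. So there is a
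$\Q(I^\alpha)$-name $\sigma$ for an $\alpha$-string such that the extended condition
forces $\ell_t(\alpha)$ to equal $\sigma$, if it is an $\alpha$-string at all. By the
chain condition, we may take $\sigma$ to be a $\Q(L)$-name for a closed
$L\of I^\alpha$ of size at most $\alpha$. Let $e(t)$ be an unused coordinate of the
required kind outside $L$.

It is forced that $a_{e(t)}\neq\sigma$. For given any condition, we can extend it
within $L$ to decide $\sigma$ at the first place where the string on $e(t)$ is
undefined, and then append a different value to that string.

In either case, $t$ is not yet in the domain. Put $a_{e(t)}$ on it, and pad with
blanks to obtain a longer flat $q_{\xi+1}$. Let me check the requirement on $t$. Each
proper initial segment of $a_{e(t)}$ is an initial segment of $p'(t)$ for some
$p'\in\Q(\bar J)$ with domain in $\bar J_t\cup\{t\}$ and $e(p')\in g_\alpha$. This
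$p'$ belongs to $\Q(J)$, and our condition extends $p'\rest J_t$, so that segment
is permitted. The string $a_{e(t)}$ itself is permitted by the choice of $e(t)$ if
$t$ is a root, and because $\cof(\alpha)>\omega$ if $t$ is a child. Longer initial
segments are not cofinal. The final condition
$\langle r_\lambda,q_\lambda\rangle$ is as desired.
\end{proof}

\begin{theorem}\label{preserve}
For each class $\Gamma$, every $\Gamma$-positive set of inaccessible cardinals in
$V$ remains $\Gamma$-positive in $V[G][g]$. If $c$ omits $0$ and $\kappa$ is subtle
in $V$, then it remains subtle.
\end{theorem}

\begin{proof}
Let $S$ be such a set, and suppose that $\langle r_0,p\rangle$ forces a
$\Gamma$-assertion $\varphi(\tau)$. Choose a $\P$-name for a small closed $J\of I$
supporting $p$ and $\tau$. By Lemma \ref{complexity}, and because $\P\of V_\kappa$,
the statement
\begin{quote}
$r_0$ forces that for every embedding $e:J\to I$, the condition $e(p)$ forces
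$\varphi(e(\tau))$
\end{quote}
is a $\Gamma$-assertion in $V$ about $\P$ and the names. It reflects to a good
$\alpha\in S$ with $r_0\in\P_\alpha$, where it makes the same statement about
$\P_\alpha$, $\bar J$ and $I^\alpha$.

Take $G_\alpha$ containing $r_0$, and let $e$ and $\langle r,q\rangle$ be as in Lemma
\ref{hiding}, with stage $\alpha$ active and $e(p)\in g_\alpha$. Continue the
generic through $\langle r,q\rangle$. The condition $q$ extends every member of
$e^{-1}[g_\alpha]$, including $p$. By elementarity, these conditions decide
$x\in\tau$ for every $x\in V[G]_\alpha$. So the value of $\tau\cap V_\alpha$ is the
set that the reflected name produces at stage $\alpha$. It therefore satisfies
$\varphi$ at $\alpha$ in $V[G_{\alpha+1}]$.

The later forcing changes nothing below the next member $\beta$ of $D$, which
suffices except when $\Gamma=\Sigma_2$. In that case, the reflected statement holds
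in $V_\beta\prec V_\kappa$. So $\varphi$ holds of the reflected set in
$V_\beta[G_{\alpha+1}]=V[G]_\beta$, and hence in $V[G]_\kappa$. Thus the conditions
forcing that $\varphi$ reflects into $S$ are dense.

Now suppose that $\kappa$ is subtle. Consider $r_0\in\P$ and $\P$-names for a club
and for sets $B_\alpha\of\alpha$. We may assume that the club is in $V$. For
$\alpha\in D$, choose $r_\alpha$, with support bounded in $[\alpha,\kappa)$, that
makes stage $\alpha$ inactive and forces $B_\alpha$ to equal a $\P_\alpha$-name
$\sigma_\alpha$. Code $\sigma_\alpha$ by the subset of $V_\alpha$ recording the
decisions of all conditions in $\P_\alpha$. Subtlety gives $\alpha<\beta$ in $D$ and
in the club, with $r_0\in\P_\alpha$, $r_\alpha\in\P_\beta$ and
$\sigma_\alpha=\sigma_\beta\cap V_\alpha$. Together $r_0$, $r_\alpha$ and $r_\beta$
force $B_\alpha=B_\beta\cap\alpha$. So $\kappa$ is subtle in $V[G]$.

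Finally, suppose that $c$ omits $0$, and consider $\Q(I)$-names for a club and a
list. By Lemma \ref{basic}(4), below any condition there is a descending
$\kappa$-sequence that decides the list and unboundedly many members of the club.
Apply subtlety in $V[G]$ to the decided list and the limit points of those members.
A late enough term of the sequence forces that the resulting pair is coherent and
lies in the club.
\end{proof}

\section{Prescribed failures of the Laver diamond principles}

Here is the full form of the Main Theorem. Its preservation claims are contained in
Theorem \ref{preserve}.

\begin{theorem}\label{full}
The following hold in $V[G][g]$, for every $S\of\kappa$.
\begin{enumerate}
\item For $n<\omega$, the principle $\Diamond^n(S)$ holds if and only if
$\{\alpha\in S\mid c(\alpha)>n\}$ is $\Pi^1_n$-positive.
\item If $\Gamma$ is $\Sigma_2$, or $\Pi^m_n$ with $m\geq2$, then
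$\Diamond^\Gamma(S)$ holds if and only if $\{\alpha\in S\mid c(\alpha)=\infty\}$ is
$\Gamma$-positive.
\item If $\kappa$ is strongly unfoldable in $V$ and $c(\alpha)>1$ for all $\alpha$,
then $\LD{unf}$ holds, with an ordinal anticipating Laver function.
\end{enumerate}
\end{theorem}

\begin{proof}
I begin with the failures. Any $\ell:\kappa\to V_\kappa$ is named by $\ell_t$ for
some root $t$ of strength $\omega$. By Lemma \ref{rigid}, $\Theta_\omega(A_t)$ holds.
Suppose that $\ell$ witnesses $\Diamond^n(S)$, although
$\{\alpha\in S\mid c(\alpha)>n\}$ is not positive. Then there is $\alpha$ with
$c(\alpha)\leq n$ such that $\ell(\alpha)=A_t\rest\alpha$ is a cofinal
$\alpha$-string satisfying $\Theta_n$. This string is critical, contrary to (R).
The same argument with $\Theta_\omega$ gives the forward implication in 2.

The Laver functions will be read from generic roots. Given a root $t_0$, put
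$\ell(\alpha)=y$ if $A_{t_0}(\alpha)=\langle\omega,y\rangle$, and otherwise let
$\ell(\alpha)=\emptyset$. A value $\langle\omega,y\rangle$ blocks nothing. All forcing
below is over $V[G]$.

\begin{sublemma}\label{copy}
Let $U\of J$ be small closed subsets of $I$, with $t_0\in J\setminus U$, and let
$e:J\to I$ be a weak embedding that fixes $U$ pointwise. Let $p\in\Q(J)$, let $\tau$
be a $\Q(J)$-name for a subset of $V_\kappa$, and let $\dot S$ be a $\Q(U)$-name for
a subset of $\kappa$. Suppose that $e(p)\in g$, and let $b$ and $S$ be the values of
$e(\tau)$ and $\dot S$. Identify $J$ with a subset of $\kappa$. Then for all
$\alpha$ in a club of $V[G][g]$, the following holds. If $\alpha\in S$, and
$A_{e(t)}\rest\alpha$ is not critical for any root $t\in(J\cap\alpha)\setminus U$,
then for every $y\in V_\kappa$ some $q\leq p$ forces
\[
\alpha\in\dot S,\qquad\tau\cap V_\alpha=b\cap V_\alpha,\qquad\ell(\alpha)=y.
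\]
\end{sublemma}

\begin{proof}
Let $H=e^{-1}[g]$, a generic filter on $\Q(J)$. Take $\alpha$ so that
$p,t_0\in V_\alpha$ and the structure $\langle V[G]_\kappa,\in,J,\tau,H\rangle$
restricts elementarily to $\alpha$. By distributivity, there is $q_U\in g\cap\Q(U)$
that extends $p'\rest U$ for every $p'\in H\cap V_\alpha$, forces
$\alpha\in\dot S$, and has strings longer than $\alpha$ on $U\cap\alpha$. Form $q$
from $q_U$ by putting $A_{e(t)}\rest(\alpha+1)$ on each
$t\in(J\cap\alpha)\setminus U$, except that the last value on $t_0$ is changed to
$\langle\omega,y\rangle$. By distributivity, $q\in V[G]$.

Check by induction on $t$ that $q$ is a condition extending every member of
$H\cap V_\alpha$. Initial segments of length less than $\alpha$ are permitted
because they occur in members of $H\cap V_\alpha$. At length $\alpha$, a root
outside $U$ has a string that is not critical. For a child $t$, the value
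$q(t^-)(\alpha)$ is either $\langle\omega,y\rangle$ or the true value
$A_{e(t^-)}(\alpha)$, and so (C) holds, as it does for $e(t)$. Finally,
$H\cap V_\alpha$ contains $p$ and decides $\tau\cap V_\alpha$.
\end{proof}

For the converse implication in 1, let $\dot S$ be a $\Q(U)$-name for a subset of
$\{\alpha\mid c(\alpha)>n\}$, where $U$ is small and closed. Choose a root
$t_0\notin U$. Suppose that $p$ forces that $\dot S$ is $\Pi^1_n$-positive but $\ell$
is not a $\Diamond^n(\dot S)$ sequence. We may assume that there are
$\tau=\langle\tau_0,\tau_1\rangle$ and $\varphi\in\Pi^1_n$ such that $p$ forces:
$\varphi(\tau_1)$ is true, but reflects to no $\alpha\in\dot S$ with
$\ell(\alpha)=\tau_0\cap V_\alpha$.

Choose a small closed $J\supseteq U\cup\{t_0\}$ supporting $p$ and $\tau$. Lower the
strength of each root $t\in J\setminus U$ to $\min(s(t),n)$. This respects $(*)$. So
there is a weak embedding $e:J\to I$ that realizes the lowered strengths, fixes $U$,
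and moves $J\setminus U$ off $J$. Then $p\cup e(p)$ is a condition; let $g$ contain
it. In $V[G][g]$ the set $S$ is positive, and by Lemma \ref{transfer} the assertion
$\varphi$ is true of the value $b_1$ of $e(\tau_1)$.

By Lemma \ref{rigid}, $\Theta_{n+1}(A_{e(t)})$ fails for every root
$t\in J\setminus U$. Choose $m_t\leq n$ and $B_t$ such that $B_t$ $m_t$-escapes
$A_{e(t)}$ and $\Theta_{m_t}(B_t)$. The statement that all these $B_t$ have these
properties is a single $\Pi^1_n$-assertion. Reflect it, together with
$\varphi(b_1)$, to some $\alpha\in S$ in the club of Lemma \ref{copy}. If $\alpha$ is
inaccessible, then $A_{e(t)}\rest\alpha$ fails $\Theta_{n+1}$ for each root
$t\in(J\cap\alpha)\setminus U$. Since $c(\alpha)>n$, none of these strings is
critical, whether or not $\alpha$ is inaccessible.

Apply the lemma with $y=b_0\cap V_\alpha$, where $b_0$ is the value of $e(\tau_0)$.
The truth of $\varphi$ at $\alpha$ is a fact about $V[G]_\kappa$, which $\Q(I)$ does
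not change. So some $q\leq p$ forces that $\alpha\in\dot S$, that
$\ell(\alpha)=\tau_0\cap V_\alpha$, and that $\varphi(\tau_1)$ reflects to $\alpha$.
This is a contradiction.

The converse implication in 2 is proved in the same way, with $e$ the identity. No
$B_t$ are needed, because no string of length $\alpha$ is critical when
$c(\alpha)=\infty$.

For 3, take $U=\emptyset$ and any root $t_0$. Suppose that $p$ forces that $M$ is a
$\kappa$-model containing $\ell$, and that $\ell$ does not anticipate $x$ via any
embedding of $M$ with $j(\kappa)>\theta$. Here $x$ is either a member of
$H(\kappa^+)\cap M$ or an ordinal $\beta$. Let $\tau$ code $M$ by a relation on
$\kappa$, with distinguished codes for $\kappa$ and $\ell$, and for $x$ in the first
case. Let $\tau$ also code a club of $\alpha$ at which the relation restricts to an
elementary submodel whose intersection with $\kappa$ is $\alpha$. The nonexistence
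of the embedding is a $\Pi_1$ formula $\Phi(\kappa,\tau,\theta,\beta)$.

Choose $J$ and $e$ as before, with $n=1$, and let $e(p)\in g$. By Lemma
\ref{transfer}, $\Phi(\kappa,b,\theta,\beta)$ holds for the value $b$ of $e(\tau)$.
By Theorem \ref{preserve}, $\kappa$ is $\Sigma_2$-positive. So we may reflect the
existence of such $\theta$ and $\beta$, together with the properties of the $B_t$,
to some $\alpha$ in the club of Lemma \ref{copy} at which $b$ restricts
elementarily. We obtain $\bar\theta,\bar\beta<\kappa$ with
\[
V[G]_\kappa\models\Phi(\alpha,b\cap V_\alpha,\bar\theta,\bar\beta).
\]
Let $\bar M$ be the transitive model coded by $b\cap V_\alpha$, and let $\bar\ell$ be
its version of $\ell$. Let $\bar x$ be its version of $x$ in the first case, and
$\bar\beta$ in the second. Apply Lemma \ref{copy} with $y=\bar x$, and pass to an
extension by a generic containing $q$. The club coded by $\tau$ is unbounded in
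$\alpha$, so it contains $\alpha$. Hence the inverse collapse $\pi:\bar M\to M$ is
elementary, with critical point $\alpha$. Moreover,
$\pi(\alpha)=\kappa>\bar\theta$ and $\pi(\bar\ell)(\alpha)=\ell(\alpha)=\bar x$. This
contradicts $\Phi(\alpha,b\cap V_\alpha,\bar\theta,\bar\beta)$, since $V[G]_\kappa$
is $\Sigma_1$-elementary in that extension.
\end{proof}

The separations now follow by choosing the values of $c$ on the inaccessibles.

\begin{corollary}\label{separate}
If $\kappa$ is weakly compact, then there is a forcing extension in which
$\Diamond_\kappa(S)$ holds for every stationary $S\of\kappa$, and $\kappa$ is weakly
compact, but $\LD{wc}$ fails. The forcing also preserves the
$\Pi^m_n$-indescribability, strong unfoldability and subtlety of $\kappa$.
\end{corollary}

\begin{proof}
Use the value $1$. The set of non-inaccessibles is not $\Pi^1_1$-positive.
\end{proof}

In this model the indescribable, unfoldable and strongly unfoldable Laver diamonds
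all fail, since each implies $\LD{wc}$. An unfoldable cardinal is strongly
unfoldable in $L$ (see \cite{DH06}), so each separation has the least possible
consistency strength. The corollary is also close to optimal in two other ways.
Subtlety cannot be improved to weak ineffability, by Theorem \ref{auto}. And the
classical diamonds cannot be improved to $\Diamond^*_\kappa$, which at a weakly
compact cardinal implies one of the weak forms that Hamkins \cite{Ham02} proved
equivalent to $\LD{wc}$.

\begin{corollary}\label{hierarchy}
If $\kappa$ is $\Pi^1_{n+1}$-indescribable, then this is preserved in a forcing
extension where $\Diamond^k(S)$ holds for all $k\leq n$ and all $\Pi^1_k$-positive
$S$, but $\Diamond^{n+1}(\kappa)$ fails. If $m\geq2$, $n\geq1$ and $\kappa$ is
$\Pi^m_{n+1}$-indescribable, then this is preserved in a forcing extension where
$\Diamond^{\Pi^m_n}(\kappa)$ holds and $\Diamond^{\Pi^m_{n+1}}(\kappa)$ fails.
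\end{corollary}

\begin{proof}
For the first claim, use the value $n+1$. For the second, let $c(\alpha)=1$ if
$\alpha$ is $\Pi^m_n$-indescribable in the extension, and $c(\alpha)=\infty$
otherwise. The least cardinal to which a $\Pi^m_n$-assertion reflects is not
$\Pi^m_n$-indescribable, so $\{\alpha\mid c(\alpha)=\infty\}$ is $\Pi^m_n$-positive.
It is not $\Pi^m_{n+1}$-positive, since $\Pi^m_n$-indescribability is a
$\Pi^m_{n+1}$-assertion.
\end{proof}

Hamkins also asked whether $\LD{unf}$, with an ordinal anticipating function,
implies $\LD{sunf}$ at a strongly unfoldable cardinal, and whether a $\LD{wc}$
function can always be found that is defined only on non-weakly compact cardinals.
Both answers are negative.

\begin{corollary}
If $\kappa$ is strongly unfoldable, then this is preserved in a forcing extension
where $\LD{unf}$ holds with an ordinal anticipating function, but $\LD{sunf}$ fails.
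If $\kappa$ is $\Pi^1_2$-indescribable, then there is a forcing extension where
$\LD{wc}$ holds, but has no witness defined only on non-weakly compact cardinals.
\end{corollary}

\begin{proof}
For the first claim, use the value $2$, so that $\Diamond^2(\kappa)$ fails. For the
second, let $c(\alpha)=1$ at the inaccessibles that are not weakly compact in the
extension, and $c(\alpha)=\infty$ elsewhere. Since $\kappa$ remains
$\Pi^1_2$-indescribable, the weakly compact cardinals form a $\Pi^1_1$-positive
set. Now apply Theorem \ref{full}(1) to $\kappa$ and to the complement of this set.
\end{proof}

\section{Failure of the Ramsey Laver diamond principle}

A strongly Ramsey cardinal is weakly ineffable \cite{Git11}, so it satisfies
$\LD{wc}$. We therefore cannot simply forbid correct predictions, as in (R).
Instead I shall permit them, but arrange that any Ramsey structure anticipating
$A_t$ would produce a club disjoint from $E_{A_t}$. The ultrapower will contain the
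initial segments of this club, although not the club itself.

\begin{theorem}\label{ramsey}
If $\kappa$ is strongly Ramsey, then there is a forcing extension in which $\kappa$
is strongly Ramsey and $\Diamond_\kappa(S)$ holds for every stationary $S$, but
$\LD{Ramsey}$ fails.
\end{theorem}

\begin{proof}
Let $c$ be $1$ on the inaccessibles, so that a critical string is a cofinal
$\alpha$-string $A$ with $E_A$ stationary. For inaccessible $\alpha$ and an
$\alpha$-string $A$, let $T(A)$ be the tree of functions into $\alpha^+$ whose domain
is a closed bounded subset of $\alpha$ containing no cardinal in $E_A$. It is
ordered by end-extension. For a set $X\of\alpha$ of inaccessibles, let $\Psi(A,X)$
be the conjunction of the following.
\begin{enumerate}
\item[(i)] Whenever $Y$ and $Y'$ $1$-escape $A$, there is a club $C\of\alpha$ such
that $Y(\beta)$ and $Y'(\beta)$ are comparable members of $T(A\rest\beta)$ for all
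$\beta\in X\cap C$.
\item[(ii)] For each well-order $w$ of $\alpha$, there are a $Y$ that $1$-escapes
$A$ and a club $C\of\alpha$ such that for all $\beta\in X\cap C$, the function
$Y(\beta)$ has a value above $\ot(w\rest\beta)$.
\end{enumerate}

Modify the templates as follows. Roots have strength $0$ or $1$. Only roots have
children, these have level $0$ or $1$, and they carry no strength. In place of
$(*)$, only roots of strength $0$ may have children of level $0$. Each child $y$ of
level $1$ carries a well-order $w_y$ of $\kappa$, as part of its kind. There are also
new coordinates called \emph{guards}. The kind of a guard consists of a root $u$
and two of its children $y,y'$ of level $1$, possibly equal. These three count as
its parents, and its memory is $J_u\cup\{u,y,y'\}$.

Call $\alpha$ a \emph{hit} for the root $u$ if $A_u\rest\alpha$ is critical and equals
$\ell_u(\alpha)$, and let $X_u$ be the set of hits. Keep requirement (C), and replace
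(R) by the following.
\begin{itemize}
\item[(R$'$)] If $u$ is a root, then $p\rest J_u$ forces that
$\Psi(p(u)\rest\alpha,X_u\cap\alpha)$ holds for every hit $\alpha\leq|p(u)|$, where
hits are computed from $p(u)$.
\item[(G)] If $t$ is a guard for $u,y,y'$, and $p(t)$ has a cofinal initial segment
of inaccessible length $\alpha$, then $p\rest J_t$ forces: if $\alpha\in X_u$, then
$A_y(\alpha)$ and $A_{y'}(\alpha)$ are comparable members of $T(A_u\rest\alpha)$, with
values above $\ot(w_y\rest\alpha)$ and $\ot(w_{y'}\rest\alpha)$ respectively.
\end{itemize}
Define $I$, $\P$ and $V[G][g]$ as before, using these templates at every stage.

The new requirements again concern only cofinal initial segments, and persist
when the memory is strengthened. They impose nothing at a length that is forced not
to be a hit for the root concerned. So Lemmas \ref{basic}, \ref{homog} and
\ref{hiding} hold with the same proofs: in Lemma \ref{basic}(3) the root strings are
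not critical, and in Lemma \ref{hiding} they are not predicted. The proof of Lemma
\ref{rigid} takes limits only at cofinality $\omega$. It shows that the strings
$1$-escaping $A_u$ are those of its children of level $1$, and that $E_{A_u}$ is
stationary exactly when $u$ has strength $1$.

Lemma \ref{copy} also remains true. Choose $q_U$ to decide in addition whether
$\alpha$ is a hit for each root in $U\cap\alpha$. A root outside $U$ has no hit at
$\alpha$. A guard $t\notin U$ whose root is in $U$ satisfies (G), because $q$ copies
the true values at $\alpha$ from the parents of the guard $e(t)$. So the case $n=0$
of the proof of Theorem \ref{full} gives $\Diamond_\kappa(S)$ for every stationary
$S$.

\begin{sublemma}\label{psi}
In the extension by $\Q(I)$, we have $\Psi(A_u,X_u)$ for every root $u$.
\end{sublemma}

\begin{proof}
For (i), write $Y=A_y$ and $Y'=A_{y'}$. The $\beta$ at which the string of a guard
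for $u,y,y'$ is cofinal form a suitable club. For (ii), since $\kappa^+$ is
preserved, $u$ has a child $y$ with $\ot(w_y)=\ot(w)$. Then
$\ot(w_y\rest\beta)=\ot(w\rest\beta)$ on a club, and we use a guard for $u,y,y$.
\end{proof}

\begin{sublemma}
$\LD{Ramsey}$ fails in $V[G][g]$.
\end{sublemma}

\begin{proof}
Given $\ell$, choose a root $u$ of strength $1$ such that $\ell_u$ names $\ell$, and
put $A=A_u$ and $X=X_u$. Then $E_A$ is stationary. Suppose that
$\langle M,F\rangle$ is a Ramsey structure containing $\ell$ and $A$, whose ultrapower
$j:M\to N$ has $j(\ell)(\kappa)=A$. Since $E_A$ is stationary in $N$ as well,
$\kappa\in j(X)$. By (R$'$) and elementarity, $N\models\Psi(A,X)$.

The strings and clubs that this statement mentions all belong to $M$. So the
functions $j(Y)(\kappa)$, for $Y\in M$ that $1$-escape $A$, are pairwise comparable
members of $T(A)^N$, by (i). By (ii), the values of their union $f$ are cofinal in
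$(\kappa^+)^N$. That ordinal has cofinality $\kappa$ in $V[G][g]$, because
$N^{<\kappa}\of N$. So $\dom(f)$ is unbounded in $\kappa$. As a union of closed sets
under end-extension, it is closed. The cardinals in $\dom(f)$ therefore form a club
disjoint from $E_A$, a contradiction.
\end{proof}

\begin{sublemma}
$\kappa$ is strongly Ramsey in $V[G][g]$.
\end{sublemma}

\begin{proof}
Let $B\of\kappa$ have a $\Q(J)$-name, where $J\of I$ is small and closed. In $V$,
choose a Ramsey structure $\langle M,F\rangle$ containing $\P$ and $D$, together with
$\P$-names for $J$, for an identification of $J$ with a subset of $\kappa$, and for
the name of $B$. Let it also contain the club that defines the good ordinals for
$J$. We may assume that $M=H(\kappa^+)^M$. If $j:M\to N$ is the ultrapower, then
$M[G]=H(\kappa^+)^{N[G]}$. The model $N[G]$ and its generic extensions below have
size $\kappa$ and are closed under ${<}\kappa$-sequences in $V[G][g]$.

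The universal template $I'$ of $N[G]$ at $\kappa$ is a closed subset of $I$. It
includes $J$ and has size $\kappa$ in $V[G]$. In $V[G]$, choose a weak embedding
$e:I'\to I$ that fixes $J$ pointwise and sends each root outside $J$ to a root of
strength $0$. Then $g^*=e^{-1}[g]$ is generic over $V[G]$ for $\Q(I')$. Denote its
strings by $A^*_t=A_{e(t)}$ and its sets of hits by $X^*_u$. We have
$B\in N[G][g^*]$. For each root $u\notin J$, the set $E_{A^*_u}$ is nonstationary in
$V[G][g]$.

\emph{Lifting through $\P$.} The conclusion of Lemma \ref{hiding} is first-order
over $V_\kappa$ with the given parameters. By elementarity, it holds in $N$ at the
stage $\kappa$, for the template $j(J)$, whose restriction to $\kappa$ is $J$. It
provides an embedding of $J$ into $I'$. Extend this in $N[G]$ to an automorphism
$\pi$ of $I'$. Make stage $\kappa$ of $j(\P)$ active, with generic $\pi[g^*]$. We
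obtain $\langle r,q_0\rangle$ such that $q_0(j(t))\rest\kappa=A^*_t$ for $t\in J$, and
$q_0$ forces that $\kappa$ is not a hit for $j(u)$, for any root $u\in J$.

In $V[G][g]$, meet the $\kappa$ many dense subsets of the tail that lie in
$N[G][g^*]$, starting below $r$ and following the winning strategy. This lifts the
embedding to $j:M[G]\to N_1=N[j(G)]$. The model $N_1$ has the same subsets of
$\kappa$ as $N[G][g^*]$. By Lemma \ref{psi}, applied over $N[G]$, it satisfies
$\Psi(A^*_u,X^*_u)$ for every root $u\in I'$.

\emph{Branches for the roots outside $J$.} Choose a continuous increasing sequence
$\langle L_i\mid i<\kappa\rangle$ of closed subsets of $I'$, each in $M[G]$, such that
$L_0=J$ and every subset of $I'$ in $M[G]$ is included in some $L_i$. Choose
$\xi_i<(\kappa^+)^{N_1}$ above $\ot(w_y)$ for all $y\in L_{i+1}$ of level $1$.

For each $k$, enumerate in $M[G]$ the roots of $L_{k+1}\setminus L_k$ as $u_\beta$,
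with indices $\beta<\kappa$. By diagonal intersection in $V[G][g]$, find a club $C_k$
of infinite cardinals such that $C_k\setminus(\beta+1)$ is disjoint from
$E_{A^*_{u_\beta}}$ for each $\beta$. For $u=u_\beta$, let
\[
Z_u=\{\beta+1+\gamma\mid\gamma\in C_k\}.
\]
This is a club containing no cardinal in $E_{A^*_u}$, since $\beta+1+\gamma$ equals
$\gamma$ when $\gamma>\beta$, and is not a cardinal otherwise. Let $f_{u,i}$ map the
$\zeta$th member of $Z_u$ to $\xi_\zeta$, for $\zeta\leq i$. As $i$ varies, the
$f_{u,i}$ form a chain in $T(A^*_u)^{N_1}$.

For fixed $i$, the map $u\mapsto f_{u,i}$ on the roots of $L_{i+1}\setminus J$ belongs
to $N_1$. Indeed, it is computed from fewer than $\kappa$ members of $N_1$: the
enumerations for $k\leq i$, the first $i+1$ points of these $C_k$, and the
$\xi_\zeta$ for $\zeta\leq i$.

\emph{Lifting through the templates.} Starting from $q_0$, build a descending
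sequence of flat conditions $q_i\in\Q(j(L_i))$ of increasing lengths, each in $N_1$,
such that $q_i(j(t))\rest\kappa=A^*_t$ for all $t\in L_i$. At limits, apply Lemma
\ref{basic}(3) in $N_1$; the supremum of the lengths is singular there.

At stage $i+1$, simultaneously add the coordinates $j(t)$ for
$t\in L_{i+1}\setminus L_i$. On $j(t)$ put $A^*_t$, followed by one further value and
then blanks. The further value is $f_{u,i}$ if $t$ is a child of level $1$ of a root
$u\notin J$, and is blank otherwise. The result lies in $N_1$, since
$j\rest L_{i+1}$ does.

It is a condition, by induction along $j(L_{i+1})$. It extends $j(p)$ for every
$p\in g^*\cap\Q(L_{i+1})$, and this takes care of initial segments shorter than
$\kappa$. It also shows that the hits below $\kappa$ for $j(u)$ are forced to be
$X^*_u$. So (R$'$) holds at $\kappa$, because $N_1\models\Psi(A^*_u,X^*_u)$. For a
guard whose root is in $J$, requirement (G) holds at $\kappa$ because $\kappa$ is not
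a hit. For any other guard, it holds by the choice of the $f_{u,i}$ and $\xi_i$.
Requirement (C) says nothing at $\kappa$, and longer initial segments are not
cofinal.

Complete stage $i+1$ by meeting one dense subset in $N_1$ of some $\Q(j(L_k))$ with
$k\leq i$, using Lemma \ref{basic}(1), and then flattening. There are only $\kappa$
such dense sets altogether, so we can meet them all. The sequence then generates
$N_1$-generic filters $H_k$ on the posets $\Q(j(L_k))$, and these give coherent lifts
\[
j_k:M[G][g^*\rest L_k]\to N_1[H_k].
\]

By the chain condition in $N[G]$, the union of the domains of the $j_k$ is
$M^*=H(\kappa^+)^{N[G][g^*]}$. This is a $\kappa$-model of $V[G][g]$ containing $B$.
Let $F^*$ consist of the $X\of\kappa$ in $M^*$ with $\kappa\in j_k(X)$ for large
enough $k$. Any $\kappa$-sequence $\langle X_\beta\mid\beta<\kappa\rangle$ in $M^*$ lies
in the domain of one $j_k$, so $F^*$ is an $M^*$-normal ultrafilter. The set
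$\{\beta\mid X_\beta\in F^*\}$ lies in $N_1[H_k]$, which has the same subsets of
$\kappa$ as $N_1$, and hence it lies in $M^*$. So $F^*$ is weakly amenable, and
$\langle M^*,F^*\rangle$ is a Ramsey structure containing $B$.
\end{proof}

This completes the proof of the theorem.
\end{proof}

By Theorem \ref{auto}, strongly Ramsey cannot be replaced by super Ramsey in Theorem
\ref{ramsey}. The closure of the models under sequences was essential, for it made
the cofinality of $(\kappa^+)^N$ equal to $\kappa$. Ramsey cardinals in the usual
sense are characterized by dropping this closure and asking only that $F$ be
countably complete \cite{Git11}. The argument above says nothing about those
structures.

\begin{question}
Can the Laver diamond for these weaker structures fail at a Ramsey cardinal?
\end{question}

Finally, Theorem \ref{full} controls the classes $\Pi^1_n$ separately, but the higher
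classes only all together. Corollary \ref{hierarchy} separates the higher principles
on $\kappa$ itself, and leaves open the following.

\begin{question}
For $m\geq2$, can $\Diamond^{\Pi^m_n}(S)$ hold for every $\Pi^m_n$-positive $S$, while
$\kappa$ is $\Pi^m_{n+1}$-indescribable and $\Diamond^{\Pi^m_{n+1}}(\kappa)$ fails?
\end{question}

\end{document}
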